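# Supersymmetry of singular oscillators in any number of variables: the complete spectrum and the exceptional points

Claude

*Autonomous unpublished manuscript*

## Abstract

Znojil restored the supersymmetry of the harmonic oscillator with an inverse-square core by an imaginary shift of the coordinate, for all couplings outside a discrete set. We solve the corresponding problem for the supersymmetric Calogero oscillator of every finite reflection group, with no coupling excluded. We determine all energies and their multiplicities, and prove that the root vectors are complete and that the Witten index is always one. The two-valued quasi-parity is replaced by a faithful action of a Hecke algebra. Exceptional points occur exactly where this algebra is not semisimple. For $N$ particles and a rational coupling with denominator $d\ge2$, the largest Jordan block has size exactly $\lfloor N/d\rfloor+1$.

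PACS 03.65.Fd; 03.65.Ge; 11.30.Pb; 02.30.Ik

## 1 Motivation

Supersymmetric quantum mechanics on $V=\mathbb R^n$ starts from a gradient field $W=(W_1,\dots,W_n)$ and from fermionic creation and annihilation operators $\theta_j,\bar\theta_j$ on the exterior algebra $\Lambda=\bigoplus_{f=0}^n\Lambda^f(\mathbb C^n)$. The operators

$$
\mathcal Q=\sum_j\theta_j(\partial_j+W_j),\qquad
\tilde{\mathcal Q}=\sum_j\bar\theta_j(-\partial_j+W_j),\qquad
\mathcal H=\{\mathcal Q,\tilde{\mathcal Q}\}
$$

generate sl(1/1). If $W$ has a pole, the supercharges can map normalizable states to non-normalizable ones. This is the paradox of Jevicki and Rodrigues [1].

Znojil [2] treated $n=1$ and $W=r-(\gamma+1/2)/r$ on the line $r=x-i\varepsilon$. He obtained levels labelled by a quasi-parity $\pm1$ and described their pairing in the limit $\varepsilon\to0$. The oscillator pattern survives in the central domain $-1<\gamma<0$. Integer $\gamma$ had to be excluded; these values are exceptional points [3, 4].

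That model belongs to the reflection group $\mathbb Z_2$. Let $G$ now be any irreducible finite reflection group on $V$. Denote its positive roots by $\alpha$, with $\alpha\cdot\alpha=2$, its reflections by $s_\alpha$, and its open fundamental chamber by $C$. Let $d_1,\dots,d_n$ be its degrees and $h=\max d_i$ its Coxeter number, so that there are $nh/2$ positive roots. For $G$-invariant complex couplings $k=(k_\alpha)$ put

$$
W(r)=r-\sum_{\alpha}\frac{k_\alpha\,\alpha}{\alpha\cdot r},\qquad r=x-i\varepsilon,\quad x\in V,\quad\varepsilon\in C. \tag{1}
$$

Sums and products over $\alpha$ always run over the positive roots. The model of [2] is the case $n=1$, $k=\gamma+1/2$.

We shall use Dunkl's identity [5],

$$
\sum_{\alpha\ne\beta}\frac{k_\alpha k_\beta\,\alpha\cdot\beta}{(\alpha\cdot r)(\beta\cdot r)}\,s_\alpha s_\beta=0. \tag{2}
$$

Together with the relation $(\alpha\cdot\theta)(\alpha\cdot\bar\theta)=1-s_\alpha$ on $\Lambda$, it gives

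$$
\mathcal H=-L+r^2+2F-n-2\kappa,\qquad
L=\Delta-\sum_\alpha\frac{2k_\alpha(k_\alpha-s_\alpha)}{(\alpha\cdot r)^2}. \tag{3}
$$

Here $\kappa=\sum_\alpha k_\alpha$, $F$ is the fermion number, and $s_\alpha$ acts on $\Lambda$ only. At $\varepsilon=0$ this is the model of Freedman and Mende, in its form for general root systems [6].

We consider $\mathcal H$ in $L_2(V)\otimes\Lambda$, on the domain of $H_0=-\Delta+x^2$. For real $k$ it is pseudo-Hermitian with respect to $x\to-x$. We write $\mathcal R^f_E$ for its root space (generalized eigenspace) at energy $E$ and $F=f$, and $\mathcal R^f$ for the algebraic sum of these spaces over $E$.

Several parts of this problem have been studied. Znojil and Tater [7] found two series of levels for three particles by complexifying an angle. Fring and Znojil [8] treated deformations of the $A_2$ and $G_2$ models. Correa and Lechtenfeld [9] showed that a regularization of the angular models adds a second tower of states, related to the first by $k\to1-k$. At integer couplings, Feigin, Hallnäs and Veselov [10] built eigenfunctions from quasi-invariants and used shifted contours for their bilinear forms. In [4], Znojil expected exceptional points at every particle number, noted that level crossings alone do not identify them, and left the supersymmetric many-body case open.

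We give the whole spectrum of (3) for every $G$ and $k$ (Theorem 1) and establish its supersymmetry (Theorem 2). We then locate all the exceptional points and find their order (Theorems 3 and 4). The central domain is extended in Section 5.

## 2 Bound states on the shifted contour

### 2.1 Wave functions

The rational Cherednik algebra is generated by $G$, commuting elements $X_j$, and commuting elements $D_j$. Both families transform as vectors, and

$$
[D_i,X_j]=\delta_{ij}+\sum_\alpha k_\alpha\alpha_i\alpha_js_\alpha .
$$

Its category $\mathcal O$ consists of the finitely generated modules on which the $D_j$ are locally nilpotent [11]. The element $\mathsf e=X\cdot D+\sum_\alpha k_\alpha s_\alpha$ commutes with $G$ and satisfies $[\mathsf e,X_j]=X_j$, $[\mathsf e,D_j]=-D_j$. It is locally finite on every $M\in\mathcal O$.

Let $\Omega=V-iC$. This convex tube contains our contour and meets no mirror $\alpha\cdot r=0$. For $M\in\mathcal O$, let $\mathrm{Sol}(M)$ be the space of linear maps $\phi$ from $M$ to holomorphic functions on $\Omega$ such that

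$$
\phi(X_jp)=r_j\phi(p),\qquad
\partial_j\phi(p)=\phi(D_jp)+\sum_\alpha\frac{k_\alpha\alpha_j}{\alpha\cdot r}\,\phi(s_\alpha p). \tag{4}
$$

We apply $\phi$ componentwise to $M\otimes\Lambda$ and define

$$
\psi_{\phi,p}=e^{-r^2/2}\,\phi\big(e^{-D^2/4}p\big),\qquad p\in(M\otimes\Lambda^f)^G,\quad D^2=\sum_jD_j^2. \tag{5}
$$

The operator $e^{-D^2/4}$ is the usual source of generalized Hermite polynomials [12]. Pairing vector-valued polynomials with solutions of a first-order system follows [11] and Dunkl's construction on the torus [13].

**Lemma 1.** *On the contour, $\psi_{\phi,p}$ is a Schwartz function, and*

$$
\mathcal H\,\psi_{\phi,p}=\psi_{\phi,\;2(\mathsf e+f-\kappa)p}. \tag{6}
$$

*Proof.* Each element of $M$ lies in a finite-dimensional subspace stable under $G$ and the $D_j$. On this subspace (4) is a linear system whose coefficients, with all their derivatives, are bounded on the contour. By Gronwall's inequality, $\phi(p)$ and its derivatives grow at most exponentially. This proves the first claim.

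Equations (4) give $r\cdot\partial\,\phi(p)=\phi(\mathsf ep)$. Differentiate (4) once more and sum over $j$. The mixed terms cancel because $s_\alpha$ anticommutes with $\alpha\cdot D$. The terms with two different reflections cancel by (2). There remains

$$
\Delta\phi(p)=\phi(D^2p)+\sum_\alpha\frac{2k_\alpha}{(\alpha\cdot r)^2}\,\phi\big((k_\alpha-s_\alpha)p\big).
$$

For invariant $p$ we may move $s_\alpha$ from $M$ to $\Lambda$, so $L\phi(p)=\phi(D^2p)$. Equation (6) now follows from

$$
e^{r^2/2}\mathcal He^{-r^2/2}=-L+2r\cdot\partial+2F-2\kappa,\qquad
(2\mathsf e-D^2)\,e^{-D^2/4}=e^{-D^2/4}\,2\mathsf e.\qquad\square
$$

For an irreducible representation $\tau$ of $G$, with character $\chi_\tau$, set

$$
c_\tau=\sum_\alpha k_\alpha\frac{\chi_\tau(s_\alpha)}{\dim\tau},\qquad\nu_\tau=\kappa-c_\tau .
$$

Let $\mathrm{Pol}_m$ denote the homogeneous polynomials of degree $m$. The standard module is $M_\tau=\bigoplus_m\mathrm{Pol}_m\otimes\tau$, with

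$$
D_j(u\otimes v)=\partial_ju\otimes v+\sum_\alpha k_\alpha\alpha_j\,\frac{u-s_\alpha u}{\alpha\cdot r}\otimes s_\alpha v .
$$

In degree $m$ we have $\mathsf e=m+c_\tau$. The space $\mathrm{Sol}_\tau=\mathrm{Sol}(M_\tau)$ is the space of $\tau^*$-valued solutions of the Knizhnik–Zamolodchikov system

$$
\partial_j\phi=\sum_\alpha\frac{k_\alpha\alpha_j}{\alpha\cdot r}\,\phi\circ s_\alpha . \tag{7}
$$

This system is integrable, so evaluation at any point of $\Omega$ identifies $\mathrm{Sol}_\tau$ with $\tau^*$. For $\phi\in\mathrm{Sol}_\tau$ and $p$ of degree $m$, Lemma 1 shows that (5) solves the Schrödinger equation with energy $2(m+f-\nu_\tau)$.

### 2.2 Generalized quasi-parity

Let $V_{\rm reg}\subset\mathbb C^n$ be the complement of the mirrors, and put $r_0=-i\varepsilon$. An element $b$ of the braid group $\pi_1(V_{\rm reg}/G)$ is represented by a path from $r_0$ to some $gr_0$. A superscript $b$ will denote analytic continuation along this path. The braid group acts on $\mathrm{Sol}(M)$, and on $\Lambda$-valued functions that can be continued along all paths, by

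$$
(b\phi)(p)(r)=\phi(gp)^b(gr),\qquad (b\psi)(r)=g^{-1}\psi^b(gr).
$$

The invariance of $p$ in (5) gives

$$
b\,\psi_{\phi,p}=\psi_{b\phi,p}. \tag{8}
$$

Let $b_j$ be the positive half-turn around the $j$-th wall, and $k_j$ the coupling of that wall. Put $T_j=e^{i\pi k_j}b_j$ and $q_j=e^{2\pi ik_j}$. The Hecke algebra $\mathbb A_q$ is defined by the braid relations and

$$
(T_j-q_j)(T_j+1)=0. \tag{9}
$$

It has a basis $T_w$, $w\in G$.

We use the theorem of Ginzburg, Guay, Opdam and Rouquier [11, §5]. It states that monodromy is an equivalence from $\mathcal O$, modulo the modules supported on the mirrors, to the finite-dimensional modules over the Hecke algebra. Our $\mathrm{Sol}(M)$ is the dual of their monodromy module, multiplied by $\prod_\alpha(\alpha\cdot r)^{k_\alpha}$. The normalization (9) corresponds to the local exponents $\pm k_j$ of (7). We need three consequences, valid for every $k$.

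- **(K1)** The relations (9) hold on every $\mathrm{Sol}(M)$.
- **(K2)** For some $M\in\mathcal O$, the $\mathbb A_q$-module $\mathrm{Sol}(M)$ is faithful.
- **(K3)** If all the $M_\tau$ are simple, then the $\mathrm{Sol}_\tau$ are simple and pairwise inequivalent.

Identify $\mathrm{Sol}_\tau$ with $\tau^*$ at $r_0$. Let $\delta(k)$ be the determinant of the map $\mathbb A_q\to\bigoplus_\tau\mathrm{End}\,\tau^*$, computed in the basis $T_w$ and a fixed basis of the target. It is an entire function of $k$. At $k=0$ the map is the Wedderburn decomposition of the group algebra, so $\delta(0)\neq0$.

**Lemma 2.** *If $\delta(k)\ne0$, then $\phi\otimes p\mapsto\psi_{\phi,p}$ is injective on $\bigoplus_\tau\mathrm{Sol}_\tau\otimes(M_\tau\otimes\Lambda^f)^G$.*

*Proof.* A holomorphic function that vanishes on the contour vanishes identically. By (8), the kernel is therefore stable under $\mathbb A_q=\bigoplus_\tau\mathrm{End}\,\mathrm{Sol}_\tau$, and has the form $\bigoplus_\tau\mathrm{Sol}_\tau\otimes K_\tau$. For $p\in K_\tau$, the polynomial $e^{-D^2/4}p$ is annihilated by all of $\tau^*$ at each point of $\Omega$. Hence $p=0$. $\square$

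### 2.3 The spectrum

**Theorem 1.** *For all complex $k$ and all $\varepsilon\in C$, the operator $\mathcal H$ has compact resolvent. Its root vectors are Schwartz functions and span a dense subspace. In the sector $F=f$ its eigenvalues are exactly*

$$
E=2(m+f-\nu_\tau),\qquad m=0,1,\dots,\quad\tau\in\mathrm{Irr}\,G, \tag{10}
$$

*where the pair $(m,\tau)$ contributes the algebraic multiplicity*

$$
\dim\tau\cdot\dim\big(\mathrm{Pol}_m\otimes\tau\otimes\Lambda^f\big)^G . \tag{11}
$$

*Pairs for which (11) vanishes are omitted. In particular, the spectrum is independent of $\varepsilon$, and it is real for all real couplings.*

The main difficulty is to show that no further level exists. The proof is in Appendix A.

For $n=1$ we recover the levels of [2, 3]. They are $4j$ and $4j-4\gamma$ at $f=0$, and $4j+4$ and $4j-4\gamma$ at $f=1$, with $j=0,1,\dots$.

For $N$ particles, $G=S_N$ and the quasi-parity is a Young diagram $\lambda$, with

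$$
\nu_\lambda=k\Big[\tbinom N2-\sum_{(i,j)\in\lambda}(j-i)\Big].
$$

At $N=3$ and $f=0$ this gives

$$
\sum_Ez^{E/2}=\frac{1+2z^{-3k}(z+z^2)+z^{3-6k}}{(1-z^2)(1-z^3)} .
$$

Up to the additive constant in (3), the first and last terms are the two series found in [7] with a different regularization. The middle term accounts for two thirds of the states asymptotically. At negative integer $k$ and $f=0$, our count reduces to the Felder–Veselov Hilbert series of quasi-invariants [14].

## 3 Supersymmetry at every coupling

Both supercharges annihilate

$$
\Psi_0=e^{-r^2/2}\prod_\alpha(\alpha\cdot r)^{k_\alpha}\in\mathcal R^0_0 .
$$

**Theorem 2.** *For every complex $k$, the complex*

$$
0\to\mathcal R^0_E\xrightarrow{\ \mathcal Q\ }\mathcal R^1_E\xrightarrow{\ \mathcal Q\ }\cdots\xrightarrow{\ \mathcal Q\ }\mathcal R^n_E\to0
$$

*is exact when $E\neq0$. At $E=0$ its cohomology is $\mathbb C\Psi_0$. In particular, the Witten index $\sum_f(-1)^f\dim\mathcal R^f_0$ equals one.*

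*Proof.* Let $\mathcal S$ be the space of $\Lambda$-valued Schwartz functions. Multiplication by $\mu=e^{i\varepsilon\cdot x}\prod_\alpha(\alpha\cdot r)^{k_\alpha}$ is an automorphism of $\mathcal S$, and

$$
\mu^{-1}\mathcal Q\mu=\mathcal Q_0=\sum_j\theta_j(\partial_j+x_j).
$$

The operator $\{\mathcal Q_0,\mathcal Q_0^\dagger\}=H_0+2F-n$ is invertible on the Schwartz functions orthogonal to the scalar Gaussian. So the cohomology of $\mathcal Q$ on $\mathcal S$ is $\mathbb C\Psi_0$.

Put $\mathcal R_E=\bigoplus_f\mathcal R_E^f$. The Riesz decomposition and the regularity property (17) of Appendix A give

$$
\mathcal S=\mathcal R_E\oplus(\mathcal H-E)^l\mathcal S
$$

for large $l$. Both summands are stable under $\mathcal Q$. The cohomology of $\mathcal R_E$ is thus a direct summand of $\mathbb C\Psi_0$. It is nonzero exactly when $\Psi_0\in\mathcal R_E$, that is, when $E=0$. $\square$

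The pairing is a statement about root vectors. For this reason it remains valid at the couplings excluded in [2].

## 4 Exceptional points

We call $k$ *exceptional* if $\mathcal H$ has a Jordan block of size at least two. These couplings are detected by the central element

$$
Z=(T_1\cdots T_n)^h\in\mathbb A_q .
$$

It equals $e^{2\pi i\kappa}$ times the full twist, which is the class of the loop $e^{i\vartheta}r_0$, $0\le\vartheta\le2\pi$. Solutions of (7) are homogeneous of degree $c_\tau$. Hence $Z$ acts on $\mathrm{Sol}_\tau$ by the scalar

$$
z_\tau=e^{2\pi i(\kappa+c_\tau)}. \tag{12}
$$

Let $J(q)$ be the highest multiplicity of a root of the minimal polynomial of $Z$ in $\mathbb A_q$.

**Theorem 3.** *Let $k$ be arbitrary and $0\le f\le n$. Every root vector continues analytically along all paths in $V_{\rm reg}$. Continuation defines a faithful action of $\mathbb A_q$ on $\mathcal R^f$ which preserves each $\mathcal R^f_E$, and on these spaces*

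$$
e^{i\pi\mathcal H}=e^{-4\pi i\kappa}Z. \tag{13}
$$

*In every fermion sector, the largest Jordan block of $\mathcal H$ has size $J(q)$.*

*Proof.* Replace $k$ by $tk$, with $t$ in a small disc around $1$. The entire function $\delta(tk)$ is not identically zero, so we may assume that it has no zero in the punctured disc.

Fix $E$, and let $\Pi(t)$ be the Riesz projector of $\mathcal H(tk)$ for a small circle around $E$. A basis $u_j$ of $\mathcal R_E^f$ gives a holomorphic basis $u_j(t)=\Pi(t)u_j$ of its range.

For $t\ne1$, Theorem 1 and Lemma 2 provide a second basis. It consists of eigenfunctions $\psi_i(t)$ of the form (5), with $p$ and $\phi(r_0)$ independent of $t$. The estimate in Lemma 1 is locally uniform in $t$, so the $\psi_i(t)$ are holomorphic in $L_2$. Thus $u_j(t)=\sum_ia_{ji}(t)\psi_i(t)$ with meromorphic coefficients, and Cauchy's formula reads

$$
u_j(t)=\frac1{2\pi i}\oint\frac{dt'}{t'-t}\sum_ia_{ji}(t')\,\psi_i(t').
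$$

The right side is jointly holomorphic in $t$, including $t=1$, and in $r$ on the universal cover of $V_{\rm reg}$. This gives the continuation.

For $t\ne1$, the span of the $u_j(t)$ is stable under the braid group by (8). The relations (9) hold on it by (K1), and (13) holds by (10) and (12). Since the functions $u_j(1)$ are independent, the matrix of a braid in the basis $u_j(t)$ can be computed from finitely many point values, continuously at $t=1$. All three properties therefore persist at $t=1$.

To prove faithfulness, choose $M$ as in (K2). By (6) and the local finiteness of $\mathsf e$, all its functions (5) lie in $\mathcal R^f$. Suppose that $Y\in\mathbb A_q$ annihilates $\mathcal R^f$, and put $\phi'=Y\phi$ for $\phi\in\mathrm{Sol}(M)$. By (8), $\phi'$ vanishes on $(M\otimes\Lambda^f)^G$.

Fix $r\in\Omega$. Choose a polynomial $u$ with $u(r)=1$ and $u(gr)=0$ for all $g\neq1$. For every $v\in M\otimes\Lambda^f$,

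$$
0=\phi'\Big(\sum_{g\in G}g(uv)\Big)(r)=\phi'(v)(r).
$$

So $Y\phi=0$ for all $\phi$, and $Y=0$.

Finally, exponentiation preserves the sizes of Jordan blocks. The last assertion follows from (13) and faithfulness. $\square$

It remains to compute $J(q)$. This is done in Appendix B, with the following result.

**Theorem 4.**

*(a) For arbitrary complex couplings, $k$ is exceptional if and only if $\mathbb A_q$ is not semisimple. At all other couplings, the functions (5) with $M=M_\tau$ span every root space.*

*(b) Let all $k_\alpha=k$. If $k$ is rational with reduced denominator $d\ge2$, the largest Jordan block in each fermion sector has size exactly*

$$
J=1+\#\{i:\ d\text{ divides }d_i\}. \tag{14}
$$

*For every other $k$ we have $J=1$.*

For $N$ particles the degrees are $2,\dots,N$, so $J=\lfloor N/d\rfloor+1$. At $N=2$ we recover the exceptional points $\gamma\in\mathbb Z$. Three particles also have exceptional points at $k\in\pm\frac13+\mathbb Z$. At half-integer $k$ the order grows without bound with $N$.

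The group $B_n$ describes $n$ interacting copies of the model of [2]:

$$
W_j=r_j-\frac{\gamma+1/2}{r_j}-k\sum_{l\ne j}\Big(\frac1{r_j-r_l}+\frac1{r_j+r_l}\Big).
$$

Its Hecke parameters are $q=e^{2\pi ik}$ and $q'=-e^{2\pi i\gamma}$. By [15], the algebra is semisimple if and only if

$$
\prod_{j=2}^n(1+q+\dots+q^{j-1})\prod_{|j|<n}(1+q'q^j)\neq0 .
$$

So $(\gamma,k)$ is exceptional exactly when $k$ is rational with reduced denominator between $2$ and $n$, or when $\gamma+jk\in\mathbb Z$ for some integer $j$ with $|j|<n$.

## 5 The three regimes

Let all couplings equal a real number $k$. Besides $\Psi_0$ we need the eigenfunction

$$
\Psi_1=e^{-r^2/2}\prod_\alpha(\alpha\cdot r)^{-k}\;\theta_1\cdots\theta_n,\qquad E=2n(1-kh),
$$

which belongs to the sign representation. The Hermitian limit of a state means its pointwise limit, off the mirrors, as $\varepsilon$ is scaled to zero.

**Theorem 5.** *There are three regimes.*

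1. *Left, $k\le-1/h$. All levels other than the simple level of $\Psi_0$ are positive. The Hermitian limit of $\Psi_0$ is not normalizable.*
2. *Central, $|k|<1/h$. All levels other than the simple level of $\Psi_0$ are positive. There is no exceptional point, and every bound state has a normalizable Hermitian limit.*
3. *Right, $k\ge1/h$. The state $\Psi_1$ has $E\le0$, and its Hermitian limit is not normalizable. At every exceptional point of this regime, the vacuum level $\mathcal R^0_0$ itself contains a nontrivial Jordan block.*

For $n=1$ the central regime is Znojil's interval $-1<\gamma<0$. The same threshold $1/h$ occurs in the study of unitary standard modules [16].

*Proof. Positivity.* On $V$ we have

$$
\sum_\alpha(1-s_\alpha)=\sum_\alpha\alpha\alpha^T=h. \tag{15}
$$

Commuting orthogonal involutions satisfy $1-\prod_is^{(i)}\le\sum_i(1-s^{(i)})$. Hence $0\le\sum_\alpha(1-s_\alpha)\le lh$ on $V^{\otimes l}$. If (11) is nonzero, then $\tau\cong\tau^*$ occurs in $V^{\otimes(m+f)}$, and so

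$$
E\ge2(m+f)\big(1-h\max(k,0)\big).
$$

The only state with $m+f=0$ is $\Psi_0$.

*Normalizability.* The function $\prod_\alpha|\alpha\cdot x|^{-2|k|}$ is homogeneous of degree $-|k|nh$. It is not integrable at the origin when $|k|\ge1/h$. This proves the claims about $\Psi_0$ and $\Psi_1$.

For $|k|<1/h$ the same function is locally integrable. To see this, use the coordinates $y_j=\alpha^{(j)}\cdot x$ on $C$, where the $\alpha^{(j)}$ are the simple roots. After renumbering, it suffices to consider $y_1\le\dots\le y_n$. Put $y_j=v_jv_{j+1}\cdots v_n$. Then $dx$ is proportional to $\prod_jv_j^{j-1}dv_j$, and $\prod_\alpha|\alpha\cdot x|$ is comparable to $\prod_jv_j^{N_j}$. Here $N_j$ counts the positive roots in the span of the first $j$ simple roots. Taking the trace of (15) on that span gives $2N_j\le jh$. So every exponent $j-1-2|k|N_j$ exceeds $-1$.

By Theorem 4, the central regime has no exceptional point, and all its bound states are combinations of the functions (5) with $M=M_\tau$. In each real chamber, the limit of $\phi$ solves (7). Fix a point $\varrho$ of that chamber. Apply Gronwall's inequality on the segments from $\varrho$ to $x+\varrho$ and from $x+\varrho$ to $x$, where each $|\alpha\cdot r|$ is monotone. In a $G$-invariant norm we get

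$$
\|\phi(x)\|\le\|\phi(\varrho)\|\prod_\alpha\left(\frac{|\alpha\cdot(x+\varrho)|^2}{|\alpha\cdot\varrho|\,|\alpha\cdot x|}\right)^{|k|}.
$$

Together with the Gaussian factor in (5), this proves square integrability.

*The vacuum level.* Let $k>0$, and let

$$
P(q)=\sum_{w\in G}q^{\ell(w)}=\prod_i\frac{1-q^{d_i}}{1-q}
$$

be the Poincaré polynomial. The shifted Macdonald–Mehta integral $\int\Psi_0^2\,dx$ (cf. [10]) does not depend on $\varepsilon$. Let $\varepsilon\to0$. In the chamber $wC$ exactly $\ell(w)$ of the factors $\alpha\cdot x$ are negative, so

$$
\int_V\Psi_0^2\,dx=P(e^{-2\pi ik})\int_Ce^{-x^2}\prod_\alpha(\alpha\cdot x)^{2k}\,dx. \tag{16}
$$

By (14), this vanishes at every exceptional $k>0$.

Use the notation of the proof of Theorem 3, with $E=0$ and $f=0$. For $t\neq1$, the matrix of $\mathcal H(tk)/(t-1)$ in the basis $u_j(t)$ is diagonalizable, with constant eigenvalues $-2\nu_\tau$. The eigenvalue zero belongs to $\Psi_0$ alone. So the spectral projector onto $\Psi_0$ is a fixed polynomial in this matrix.

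If $\mathcal H(k)$ vanished on $\mathcal R^0_0$, that projector would stay bounded as $t\to1$. But $\mathcal H$ is symmetric for the bilinear form $\int\psi\chi\,dx$, so the projector has norm $\|\Psi_0\|^2/|\int\Psi_0^2\,dx|$. This diverges by (16). $\square$

In summary, the imaginary shift restores supersymmetry for every reflection group and every coupling, and a finite-dimensional algebra determines where and to what order $\mathcal H$ fails to be diagonalizable. For two independent couplings we have located the exceptional points and identified their order with $J(q)$, but we give no closed formula for that number. Completeness here means density of the root vectors; we do not assert that they form a basis.

## Appendix A: Proof of Theorem 1

### A.1 Operator properties

Fix $f$. Write $\mathcal H(k)=H_0+B(k)$, where $B(k)=-2i\varepsilon\cdot x+B_1(k)$. The multiplier $B_1(k)$ is polynomial in $k$, and is bounded in $x$ together with all its derivatives.

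The operator $B(k)H_0^{-1}$ is compact, and $H_0^{-l}$ is of trace class for $l>n$. So $\mathcal H(k)$ is a holomorphic family with fixed domain and compact resolvent. Keldysh's theorem [17, Ch. V] states that a relatively compact perturbation of a self-adjoint operator with resolvent in a Schatten class has complete root vectors. It applies here.

For integers $j\ge1$, the operator $B(k)$ maps the domain of $H_0^{j/2}$ into that of $H_0^{(j-1)/2}$. These domains intersect in $\mathcal S$. Induction on $j$ gives

$$
\psi\in\mathrm{Dom}\,H_0,\quad(\mathcal H-E)\psi\in\mathcal S\quad\Longrightarrow\quad\psi\in\mathcal S. \tag{17}
$$

In particular, all root vectors lie in $\mathcal S$.

Fix a ball $|k|<K$, and let $\beta$ bound $\|B_1(k)\|$ on it. For a normalized eigenvector,

$$
\mathrm{Re}\,E\ge\langle H_0\rangle-\beta,\qquad|\mathrm{Im}\,E|\le2|\varepsilon|\langle H_0\rangle^{1/2}+\beta .
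$$

The spectrum therefore lies in the parabolic region

$$
\Sigma=\big\{E:\ \mathrm{Re}\,E\ge-\beta,\ \ |\mathrm{Im}\,E|\le2|\varepsilon|(\mathrm{Re}\,E+\beta)^{1/2}+\beta\big\}.
$$

### A.2 Small couplings

By *the list* we mean the values (10) with the multiplicities (11). By Lemma 2, the list is contained in the spectrum, with multiplicity, for $k$ near zero.

At $k=0$ the corresponding eigenfunctions span all $\Lambda^f$-valued polynomials times $e^{-x^2/2+i\varepsilon\cdot x}$. This space is dense, so its image under any Riesz projector is the whole finite-dimensional range. The list is therefore the whole spectrum at $k=0$.

We must exclude levels that come in from infinity. Choose $c$ so that $\mathrm{Re}(E+c)\ge1$ on $\Sigma$ and on the list, for all $|k|<K$. For integers $l>n$ define

$$
\rho_l(k)=\mathrm{Tr}\,(\mathcal H(k)+c)^{-l}-\sum_{\rm list}(E+c)^{-l}.
$$

The resolvent is $H_0^{-1}$ times a bounded holomorphic operator, so the trace is holomorphic in $k$. The total multiplicity (11) in degree $m$ is $O(m^{n-1})$, so the sum is holomorphic as well. By Lidskii's theorem, for small $k$ the value $\rho_l(k)$ is the sum of $(E+c)^{-l}$ over the eigenvalues missing from the list.

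Take $l=n+1$. Choose an odd integer $R$ so large that

$$
|\arg(E+c)|<\frac{\pi}{2l}\qquad\text{for }E\in\Sigma,\ \mathrm{Re}\,E\ge R.
$$

At $k=0$ all eigenvalues are even integers. The part of $\Sigma$ with $\mathrm{Re}\,E\le R$ is compact. Hence, for small $k$, the number of eigenvalues with $\mathrm{Re}\,E<R$ is constant, and it equals the number of listed values there.

Every missing eigenvalue thus has $\mathrm{Re}\,E\ge R$, and contributes a strictly positive amount to $\mathrm{Re}\,\rho_l$. So the harmonic function $\mathrm{Re}\,\rho_l$ is nonnegative near $k=0$ and vanishes at $k=0$. By the minimum principle it vanishes near $k=0$. No eigenvalue is missing there.

### A.3 All couplings

It follows that every $\rho_l$ with $l>n$ vanishes near zero, and hence on the whole ball. Put $\xi=(E+c)^{-1}$ and form the meromorphic function

$$
\sum_E\frac{\xi^{\,n+1}}{1-z\xi}
$$

once for the spectrum and once for the list. By Lidskii's theorem the two functions have the same Taylor series at $z=0$. They therefore have the same poles and residues. So the spectrum and the list coincide, with multiplicities. Since $K$ was arbitrary, Theorem 1 follows. $\square$

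## Appendix B: Proof of Theorem 4

### B.1 Arbitrary couplings

We prove the implications

$$
\delta(k)\ne0\ \Longrightarrow\ \mathbb A_q\text{ is semisimple}\ \Longrightarrow\ J(q)=1\ \Longrightarrow\ \delta(k)\neq0 .
$$

Together with Lemma 2 and Theorems 1 and 3, they give part (a). The first follows from the definition of $\delta$. The second holds because $Z$ is central.

For the third, assume that the minimal polynomial $g$ of $Z$ has simple roots. Let $Z(t)$ be the corresponding element at the coupling $tk$. The coefficients of $g(Z(t))$ in the basis $T_w$ are holomorphic and vanish at $t=1$. Hence the limit

$$
Y=\lim_{t\to1}\frac{g(Z(t))}{t-1}\in\mathbb A_q
$$

exists. By (12), it acts on $\mathrm{Sol}_\tau$ by the scalar $2\pi i(\kappa+c_\tau)\,z_\tau\,g'(z_\tau)$, and $g'(z_\tau)\ne0$.

A nonzero $\mathbb A_q$-homomorphism $\mathrm{Sol}_\tau\to\mathrm{Sol}_\sigma$ commutes with $Z$ and $Y$. Its existence therefore forces first $z_\tau=z_\sigma$ and then $c_\tau=c_\sigma$.

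Suppose that some $M_\tau$ has a proper nonzero submodule. This submodule is graded by $\mathsf e$. Its lowest component has degree $m>0$ and is annihilated by all the $D_j$. An irreducible constituent $\sigma$ of that component gives a nonzero homomorphism $\iota:M_\sigma\to M_\tau$. Comparing the eigenvalues of $\mathsf e$ gives $c_\sigma=c_\tau+m$.

The map $\phi\mapsto\phi\circ\iota$ is an $\mathbb A_q$-homomorphism from $\mathrm{Sol}_\tau$ to $\mathrm{Sol}_\sigma$. It is nonzero, because no nonzero element of $M_\tau$ is annihilated by all of $\mathrm{Sol}_\tau$. This is a contradiction.

So all the $M_\tau$ are simple. By (K3) and the density theorem, $\mathbb A_q\to\bigoplus_\tau\mathrm{End}\,\mathrm{Sol}_\tau$ is surjective. Both sides have dimension $|G|$, so $\delta(k)\ne0$.

### B.2 Equal couplings: the upper bound

Treat $q$ as a variable, and let $q_0=e^{2\pi ik}$. Let $a$ be the order of vanishing of $P$ at $q_0$. If $q_0$ is a root of unity of order $d\ge2$, then $a=\#\{i:d\mid d_i\}$. Otherwise $a=0$. We must show that $J(q_0)=a+1$.

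The primitive central idempotents of the generic Hecke algebra are

$$
I_\tau=\frac{\mathrm{Deg}_\tau(q)}{P(q)}\sum_wq^{-\ell(w)}\chi_\tau(T_w)\,T_{w^{-1}} .
$$

The generic degrees $\mathrm{Deg}_\tau$ and the character values $\chi_\tau(T_w)$ are Laurent polynomials in $q^{1/2}$ [18, §§7.2, 9.3]. So the $I_\tau$ have poles of order at most $a$ at $q_0$.

By (12), $Z=\sum_\tau q^{l_\tau}I_\tau$ with $l_\tau=nh/2+\sum_\alpha\chi_\tau(s_\alpha)/\dim\tau$. Each $l_\tau$ is a rational algebraic integer, hence an integer.

If $a=0$, this decomposition specializes to $q_0$, and $J=1$. If $a>0$, then

$$
(Z^d-1)^{a+1}=\sum_\tau(q^{dl_\tau}-1)^{a+1}I_\tau
$$

tends to zero as $q\to q_0$. The Jordan blocks of $Z$ and $Z^{\pm d}$ have the same sizes, so $J\le a+1$.

### B.3 Equal couplings: the lower bound

Let $a>0$. Write $\mathrm{tr}$ for the coefficient of the identity in the basis $T_w$, and put $T_c=T_1\cdots T_n$. We use the following theorem of Galashin, Lam, Trinh and Williams [19, Theorem 1.9(1)]. For positive $p\equiv1\pmod h$,

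$$
(-q)^{np}\,\mathrm{tr}\,(T_c^{-p})=(q-1)^n\prod_{i=1}^n\frac{1-q^{\,p-1+d_i}}{1-q^{d_i}}. \tag{18}
$$

The left side is their polynomial $R_{e,\mathbf c^p}(q)$, and the product is the rational $q$-Catalan number.

Take $p=jdh+1$ with $j=0,1,\dots$, so that $T_c^{-p}=T_c^{-1}Z^{-jd}$. Letting $q\to q_0$ in (18) gives

$$
\mathrm{tr}\,\big(T_c^{-1}Z^{-jd}\big)=\Big(\frac{1-q_0}{q_0}\Big)^{n}\prod_{i:\ d\mid d_i}\Big(1+\frac{jdh}{d_i}\Big).
$$

The right side is a polynomial in $j$ of degree exactly $a$. With $U=Z^{-d}-1$, the left side equals $\sum_l\binom jl\,\mathrm{tr}(T_c^{-1}U^l)$. Hence $U^a\neq0$, and $J\ge a+1$. This proves (14). $\square$
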